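\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\setlist{nolistsep}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\newcommand{\psl}{\mathrm{PSL}_2}
\newcommand{\pgl}{\mathrm{PGL}_2}
\newcommand{\chk}{\mathrm{char}(K)}
\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\ax}{\mathrm{Ax}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\wG}{\widetilde{G}}

\begin{document}
\title[Discrete two-generator subgroups of $\psl(K)$]{Discrete two-generator subgroups of $\psl$ over non-archimedean local fields: a correction and a short proof}
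\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a non-archimedean local field of residue characteristic $p$. Conder and Schillewaert gave a list of the discrete two-generator subgroups of $\psl(K)$ when $\chk=p$, $p>5$ or $K=\Q_p$. We show that this list is incomplete, and we give a short proof of a corrected classification and discreteness criterion over all of these fields. The main step is to adjoin an involution which inverts both generators. This reduces the one difficult case to a single amalgam of finite groups.
\end{abstract}
\maketitle

\section{Introduction}

Deciding when two elements of $\psl(\mathbb{R})$ generate a discrete group is a classical problem, solved in \cite{R,G}. Conder and Schillewaert \cite{CS} took up the same question over non-archimedean local fields. Our aim is a simpler proof of their classification. Their main theorem is false as stated, because its list omits some groups, so we prove a corrected form over all the fields that it allows.

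Let $K$ be a non-archimedean local field with valuation ring $\oo$ and residue field $\F_q$ of characteristic $p$. We consider subgroups $G$ of $\psl(K)$ under the hypothesis
\begin{equation}\tag{H}
\chk=p,\quad\text{or } p>5,\quad\text{or } K=\Q_p,\quad\text{or $G$ has no element of order $p$.}
\end{equation}
The first three alternatives make up the hypothesis of \cite{CS}. We write $C_n$ for the cyclic group of order $n$, $D_n$ for the dihedral group of order $2n$, and $[a,b]=aba^{-1}b^{-1}$.

\begin{thm}\label{thm1}
Let $G$ be a discrete two-generator subgroup of $\psl(K)$ satisfying \textup{(H)}. Then one of the following holds, where $n,k\ge2$ and $r$ is a power of $p$:
\begin{enumerate}[label=$(\alph*)$]
\item $G$ is one of the finite groups in Proposition $\ref{dickson}$;
\item $G\cong\Z*\Z$;
\item $G\cong C_n*C_k$;
\item $G\cong C_n*\Z$;
\item $G\cong\Z$ or $G\cong C_n\times\Z$;
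\item $G\cong H*_{C_n}D_n$, where $(H,n)$ is $(D_k,2)$ with $k$ odd, $(A_4,3)$, $(S_4,4)$, $(A_5,3)$ or $(A_5,5)$;
\item $G\cong\langle a,b\mid a^2,[a,b]^k\rangle$ or $G\cong\langle a,b\mid a^3,[a,b]^2\rangle$;
\item $\chk=p$ and $G\cong H*_{C_n}D_n$ with $n\ge3$, where either $H=\F_p(\zeta)\rtimes\langle\zeta\rangle$ and $C_n=\langle\zeta\rangle$ for a root of unity $\zeta$, or $H$ is $\psl(r)$ or $\pgl(r)$ with $r\ge4$ and $C_n$ is a non-split maximal torus;
\item $\chk=p>2$ and $G\cong H*_{E\rtimes C}\big((E\times E)\rtimes C\big)$, where $H$ is $\psl(r)$ with $r\ne9$, $\pgl(r)$ with $r\ne3$, or $A_5$ with $p=3$. Here $E\rtimes C$ is the normaliser of a Sylow $p$-subgroup $E$ of $H$, and $C$ acts diagonally on $E\times E$.
\end{enumerate}
Conversely, every two-generator group in $(a)$ and every group in $(b)$--$(i)$ is isomorphic to a discrete two-generator subgroup of $\psl(L)$ for some non-archimedean local field $L$.
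\end{thm}

\begin{remark}\label{counter}
The list in \cite[Theorem 1]{CS} consists of $(a)$--$(f)$. For a counterexample to it, let $i\in\Q_5$ satisfy $i^2=-1$ and take
\[
A=\begin{bmatrix}i&0\\0&-i\end{bmatrix},\qquad B=\frac1{10}\begin{bmatrix}1&50\\-1&50\end{bmatrix}.
\]
We check in Section \ref{sec:ex} that $A$ and $B$ generate a discrete subgroup $\langle a,b\mid a^2,[a,b]^2\rangle$ of $\psl(\Q_5)$. This group has infinite abelianisation, which excludes $(a)$, $(c)$ and $(f)$. It contains a Klein four-group, which excludes $(b)$, $(d)$ and $(e)$. It is missed in \cite{CS} because Corollary 3.6 there fails for the commuting involutions $x\mapsto-x$ and $x\mapsto1/x$.
\end{remark}

\begin{remark}
The groups in $(g)$ are HNN extensions of $D_k$ and $A_4$, and they occur in Kremer's work on $p$-adic origamis \cite{Kr}. Another version of \cite{CS}, described in \cite{Du}, is restricted to $K=\Q_p$ or to groups with no element of order $p$; this is also covered by (H). We have not been able to consult that version, but we recall that it includes such HNN extensions, and we claim no novelty for $(g)$. Amalgams like those in $(f)$, $(h)$ and $(i)$ are familiar from the theory of Mumford curves \cite{VV,CKK,VP}.
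\end{remark}

We prove Theorem \ref{thm1} together with a criterion in terms of the Bruhat--Tits tree $T$ of $K$. As in \cite{CS}, $l(B)$ is the translation length of $B$, $\ax(B)$ is the axis of a hyperbolic element, $\fix(A)\subseteq T$ is the fixed set of an elliptic element, and $F(A)=\bigcup_{A^j\ne1}\fix(A^j)$.

\begin{thm}\label{thm2}
Let $G$ be a two-generator subgroup of $\psl(K)$ satisfying \textup{(H)}. Then $G$ is discrete if and only if it has a generating pair $(A,B)$ of one of the following kinds:
\begin{enumerate}[label=$(\alph*)$]
\item $A$ and $B$ have a common fixed point in $T$ and generate a finite group;
\item $A$ and $B$ are hyperbolic, and their axes share no path of length $\min\{l(A),l(B)\}$;
\item $A,B\ne1$ have finite order, and $F(A)\cap F(B)=\varnothing$;
\item $A\ne1$ has finite order, $B$ is hyperbolic, $l(A^jB)\ge l(B)$ for all $j$, and $F(A)\cap\ax(B)$ contains no path of length $l(B)$;
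\item $A$ has finite order, $B$ is hyperbolic, and $AB=BA$;
\item $A$ has finite order, $B$ is hyperbolic, $P=\fix(A)\cap\ax(B)$ is a finite path of length at least $l(B)$, and $G_0=\langle A,BAB^{-1}\rangle$ is finite. Moreover, either $A$ is unipotent or no element of order $p$ in $G_0$ fixes the midpoint of $P$.
\end{enumerate}
\end{thm}

For groups with no element of order $p$, this recovers \cite[Theorem 3]{CS}. For other groups that statement also needs amending; see Remark \ref{compare}.

The division into cases and the group $G_0$ are taken from \cite{CS}. Cases $(b)$--$(d)$ are handled by the usual Nielsen reduction and ping-pong, as in \cite{CM,KW,C}. The simplification is in case $(f)$, where we adjoin an involution $\sigma$ inverting $A$ and $B$. This is a classical device for Fuchsian and Kleinian groups, usually credited to J{\o}rgensen; see \cite{G}, and see \cite{GM} for the passage from $\langle A,B\rangle$ to a group generated by $A$ and an involution. On a tree it splits $\langle A,B,\sigma\rangle$ over the stabiliser of one edge, and the factors can be read off from Dickson's list of finite groups. This replaces the trigonometric equation, the case-by-case trace identities and the computer calculation in \cite[Section 4]{CS}, and most of the analysis of fixed sets in \cite[Section 3]{CS}. No result of \cite{CS} is used.

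\smallskip
{\bf Outline of paper:} Section \ref{sec:trees} contains two ping-pong lemmas, and Section \ref{sec:finite} collects facts about finite subgroups of $\pgl(K)$. Case $(f)$ is treated in Section \ref{sec:f}. The theorems are deduced in Section \ref{sec:proofs}, apart from the converse in Theorem \ref{thm1}, which is proved in Section \ref{sec:ex}.

\section{Free products and amalgams acting on trees}\label{sec:trees}

We regard $T$ as a metric tree with edges of length one, and write $U_z$ for the stabiliser of $z$ in a group $U$. If an automorphism $g$ has a fixed point, then it fixes the midpoint of $[v,gv]$ for every $v\in T$. Hence a connected set which misses $\fix(g)$ is disjoint from its image under $g$. Our first lemma is a special case of the Klein--Maskit combination theorem \cite[VII]{M}.

\begin{lem}\label{edge}
Let $z$ be an interior point of an edge. Let $U$ and $W$ be groups of automorphisms of $T$ which fix points on opposite sides of $z$, and suppose that $U_z=W_z=J$. Then $\langle U,W\rangle=U*_JW$, and the stabiliser of $z$ in this group is $J$.
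\end{lem}

\begin{proof}
Let $X$ and $Y$ be the components of $T\setminus\{z\}$ containing the points fixed by $U$ and $W$ respectively. If $g\in U\setminus J$, then $\fix(g)\subseteq X$, so $g$ maps $Y\cup\{z\}$ into $X$. Likewise each element of $W\setminus J$ maps $X\cup\{z\}$ into $Y$. Hence every non-empty alternating product of such elements moves $z$.
\end{proof}

\begin{lem}\label{free}
In cases $(b)$, $(c)$ and $(d)$ of Theorem $\ref{thm2}$, we have $\langle A,B\rangle=\langle A\rangle*\langle B\rangle$, and some point of $T$ has trivial stabiliser in this group.
\end{lem}

\begin{proof}
In case $(c)$, apply Lemma \ref{edge} to an edge separating the subtrees $F(A)$ and $F(B)$.

Let $M=\ax(A)$ in case $(b)$ and $M=F(A)$ in case $(d)$. The projection of $M$ to $\ax(B)$ lies in an open segment $(v,Bv)$ of $\ax(B)$. Let $X$ be the set of points which project into $(v,Bv)$. Its complement $Y$ has two components $Y_-\ni v$ and $Y_+\ni Bv$, and both miss $M$. We claim that $A^jY\subseteq X$ whenever $A^j\ne1$.

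In case $(b)$, each of $Y_\pm$ projects to a single point of $\ax(A)$, and these points are less than $l(A)$ apart. The claim follows, since $A^j$ moves projections by at least $l(A)$.

In case $(d)$, suppose that $w$ and $A^jw$ both lie in $Y$. The midpoint $c$ of $[w,A^jw]$ lies in $M$, so $w$ and $A^jw$ lie in different components and $c\in(v,Bv)$. After changing the sign of $j$ and swapping the two points if necessary, we have $w\in Y_+$. For small $\varepsilon>0$, let $c_+$ and $c_-$ be the points of $\ax(B)$ at distance $\varepsilon$ after and before $c$. Then $A^jc_+=c_-$, so $A^jB$ moves $B^{-1}c_+$ a distance $l(B)-2\varepsilon$. This contradicts $l(A^jB)\ge l(B)$, and proves the claim.

For $j\ne0$, the element $B^j$ maps $X\cup\{v\}$ into $Y\setminus\{v\}$. By induction, a non-empty reduced word sends $v$ into $X$ if it begins with a power of $A$, and into $Y\setminus\{v\}$ otherwise. So no such word fixes $v$.
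\end{proof}

\section{Finite subgroups of $\pgl(K)$ and their actions on the tree}\label{sec:finite}

We write elements of $\pgl(K)$ as M\"obius maps in a variable $x$, and use the following standard facts; see \cite[Chapter II]{S}.
\begin{itemize}
\item The vertices of $T$ are the closed discs in $K$, and its ends are the points of $\PP(K)$. The translation $x\mapsto x+\beta$ fixes exactly the discs of radius at least $|\beta|$.
\item Stabilisers of points of $T$ are compact and open. So a subgroup is discrete if and only if one point, or equivalently every point, has finite stabiliser. Every finite subgroup fixes a point.
\item The group $\psl(K)$ acts without inversions and with even translation lengths. An element is hyperbolic if and only if $|\tr^2/\det|>1$.
\item The pointwise stabiliser of an edge has a normal pro-$p$ subgroup with quotient $\F_q^\times$. So a finite group fixing an edge pointwise has a normal Sylow $p$-subgroup with cyclic quotient.
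\end{itemize}
An element has the same fixed points in $\PP(\overline K)$ as each of its non-trivial powers. If $\chk=p$, then an element of finite order divisible by $p$ is unipotent and has order $p$.

We need the classification of Klein and Dickson, in the form of \cite[Theorem 1]{VM}. A \emph{boundary stabiliser} will mean the stabiliser of a point of $\PP(\overline K)$.

\begin{prop}\label{dickson}
Let $H$ be a finite subgroup of $\pgl(\overline K)$. If $\chk=0$ or $p\nmid|H|$, then $H$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and its non-trivial boundary stabilisers are its maximal cyclic subgroups. Otherwise $H$ is one of the following groups, whose non-trivial boundary stabilisers of order prime to $p$ are as indicated:
\begin{itemize}
\item a group $E\rtimes C$ of affine maps in a suitable coordinate, where $E$ consists of translations and $C$ is cyclic of order prime to $p$; the conjugates of $C$;
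\item $D_k$ with $p=2$ and $k$ odd, or $A_5$ with $p=3$; the subgroups $C_k$ or $C_5$ respectively;
\item $\psl(r)$ or $\pgl(r)$ with $r$ a power of $p$; the non-split maximal tori, which are cyclic of order $(r+1)/\gcd(2,r-1)$ or $r+1$ respectively.
\end{itemize}
Each of these groups occurs for a suitable $K$.
\end{prop}

Inspection of this list gives the following.

\begin{cor}\label{pairs}
Let $C$ be a non-normal boundary stabiliser in a finite group $H\le\pgl(\overline K)$. Suppose that $C$ is cyclic of order $n\ge3$, with $p\nmid n$ if $\chk=p$. Then either $(H,n)$ is one of
\[
(A_4,3),\quad(S_4,3),\quad(S_4,4),\quad(A_5,3),\quad(A_5,5),
\]
or $\chk=p$ and $H$ is an affine group $E\rtimes C$, or $\chk=p$ and $C$ is a non-split maximal torus of $H=\psl(r)$ or $\pgl(r)$ with $r\ge4$. Except for $(S_4,3)$, the conjugates of $C$ generate $H$.
\end{cor}

\begin{lem}\label{fix}
Let $A\in\psl(K)$ have finite order $n>1$. If $p\nmid n$, then $F(A)=\fix(A)$, and this set is either a vertex or the line joining two ends fixed by $A$. If $p\mid n$, then $F(A)=\fix(u)$, where $u$ is a power of $A$ of order $p$.
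\end{lem}

\begin{proof}
Let $g\ne1$ be a power of $A$ of order prime to $p$. If $g$ fixes an edge, then it has two distinct eigenvalues over $\F_q$. By Hensel's lemma it is conjugate to $x\mapsto\zeta x$ with $|\zeta|=|\zeta-1|=1$, which fixes exactly the discs containing $0$. So $\fix(g)$ is a vertex or the line joining two ends fixed by $g$. In the second case $A$ is elliptic and fixes the same two ends. In both cases, therefore, $\fix(g)=\fix(A)$. The lemma follows, because $F(A)$ is the union of the fixed sets of the powers of $A$ of prime order.
\end{proof}

The next lemma is the only source of the restrictions in (H).

\begin{lem}\label{wild}
Suppose that $\chk=0$.
\begin{enumerate}[label=$(\arabic*)$]
\item If $p>5$, then a finite subgroup of $\pgl(K)$ has at most one subgroup of order $p$.
\item The group $\psl(\Q_5)$ has no element of order $5$. For $p\le3$, a non-trivial element of finite order in $\psl(\Q_p)$ has order $2$ or $3$ and fixes no path of length two.
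\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate from Proposition \ref{dickson}. In (2), the element has an eigenvalue $\zeta\ne\pm1$ which is a root of unity with $\zeta+\zeta^{-1}\in\Q_p$. The first claim holds because $\sqrt5\notin\Q_5$. Let $p\le3$. If $\zeta$ has order $p^sk$ with $p\nmid k$, then its degree over $\Q_p$ is $\varphi(p^s)$ times the order of $p$ modulo $k$. This degree is at most two and $\sqrt2\notin\Q_3$, so $\zeta$ has order $3$, $4$ or $6$. Thus the characteristic polynomial is $X^2+1$ or $X^2\pm X+1$, and it has no root modulo $p^2$. But a matrix which fixes a path of length two is conjugate to an integral matrix that is triangular modulo $p^2$.
\end{proof}

\section{Case $(f)$ of Theorem \ref{thm2}}\label{sec:f}

Throughout this section $G=\langle A,B\rangle\le\psl(K)$, where $A$ has finite order $n$, $B$ is hyperbolic, and $P=\fix(A)\cap\ax(B)$ is a finite path of length at least $l(B)$. Since $P$ is finite and has positive length, $A$ fixes neither end of $\ax(B)$, $A$ does not preserve $\ax(B)$, and $B$ does not normalise $\langle A\rangle$.

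Choose a basis in which $B$ is diagonal, and write
\[
A=\begin{bmatrix}a_{11}&a_{12}\\a_{21}&a_{22}\end{bmatrix},\qquad
\sigma=\begin{bmatrix}0&a_{12}\\-a_{21}&0\end{bmatrix}.
\]
Then $a_{12}a_{21}\ne0$, and $\sigma$, $A\sigma$ and $B\sigma$ all have trace zero. So $\sigma$ is an involution in $\pgl(K)$ which inverts both $A$ and $B$. Put
\[
\rho=B\sigma,\qquad W=\langle A,\rho\rangle,\qquad\wG=\langle A,\rho,\sigma\rangle.
\]
Then $\rho$ is an involution, and $G$ has index at most two in $\wG$. Since $BAB^{-1}=\rho A^{-1}\rho$, the group $G_0=\langle A,BAB^{-1}\rangle$ is the normal closure of $A$ in $W$ and has index at most two in $W$. Also $\langle A\rangle$ is not normal in $W$.

The involution $\sigma$ reverses $\ax(B)$ and preserves $P$, so it reflects $\ax(B)$ in the midpoint $m$ of $P$. Hence $\rho$ reflects $\ax(B)$ in a point $y$ at distance $l(B)/2$ from $m$. This point lies in $P$, so $W$ fixes $y$. In particular, $G_0$ is finite if $G$ is discrete.

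In the next two lemmas $p\nmid n$. By Lemma \ref{fix} we may choose the coordinate so that $\fix(A)$ is the line from $0$ to $\infty$, with $y$ between $m$ and $\infty$. Then $\sigma$ reflects this line in $m$. Let $z$ be the point of $[m,y]$ at distance $\frac14$ from $m$. An automorphism fixing $z$ fixes the edge through $z$ pointwise, so $W_z=W_m$.

\begin{lem}\label{necessary}
Suppose that $p\nmid n$, and that $G$ is discrete and satisfies \textup{(H)}. Then no element of order $p$ in $G_0$ fixes $m$.
\end{lem}

\begin{proof}
Suppose that $u$ is such an element, so that $u$ fixes $[m,y]$.

Let $\chk=0$. Since $A$ fixes a path of length two, (H) and Lemma \ref{wild} give $p>5$ and show that $\langle u\rangle$ is normal in the finite groups $\wG_m$ and $\wG_y$. These generate $\wG$, so $A$ and $B$ preserve the pair of fixed points of $u$ in $\PP(\overline K)$. The only pair preserved by $B$ consists of the ends of its axis. Thus $A$ preserves $\ax(B)$, a contradiction.

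Let $\chk=p$. The finite group $\wG_z$ has a normal Sylow $p$-subgroup, so all its elements of order $p$ have the same unique fixed point $\theta\in\PP(\overline K)$. As $A\in\wG_z$ fixes $\theta$, we have $\theta\in\{0,\infty\}$.

If $\theta=0$, then $u$ fixes the ray from $y$ to $0$, which contains $\sigma z$. Then $\sigma u\sigma$ lies in $\wG_z$ but fixes $\infty$, which is impossible. So $\theta=\infty$, and $u$ is a translation fixing $z$. It therefore fixes every point at distance $d(y,z)$ from $y$, including $\rho z$. Hence $\rho u\rho\in\wG_z$, and so $\rho$ fixes $\infty$. Now $\rho(x)=b-x$ for some $b\in K$, and $A(x)=\zeta x$ with $\zeta\in\F_q$. As $u\in\langle A,\rho\rangle$, we get $u(x)=x+\gamma b$ with $\gamma\in\F_q^\times$. Thus $x\mapsto x+b$ fixes $m$, and so does $x\mapsto-x$. Hence $\rho$ fixes $m$, a contradiction.
\end{proof}

\begin{lem}\label{semisimple}
Suppose that $G_0$ is finite and that no element of order $p$ in $G_0$ fixes $m$. Then $G$ is discrete, and it is as in case $(f)$, $(g)$ or $(h)$ of Theorem $\ref{thm1}$.
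\end{lem}

\begin{proof}
Since $A$ fixes $m$, we have $p\nmid n$. Let $J=W_m=W_z$. Its normal subgroup $G_0\cap J$ fixes an edge and has order prime to $p$, so it is cyclic. Hence $J$ normalises $\langle A\rangle$ and preserves the line $\fix(A)$. As $J$ fixes $[m,y]$, it fixes $0$ and $\infty$. Thus $J$ is a cyclic group of maps $x\mapsto\zeta x$, and it is the stabiliser of $0$ in $W$. The group $U=\langle J,\sigma\rangle$ is dihedral, it fixes $m$, and $U_z=J$. By Lemma \ref{edge},
\begin{equation}\label{amalgam}
\wG=U*_JW\qquad\text{and}\qquad\wG_z=J.
\end{equation}
In particular, $G$ is discrete.

To identify $G$, replace $A$ by a generator of $G\cap J$, and redefine $n$ and $G_0$ accordingly. This does not change $G$, $W$ or $J$, and $\sigma$ still inverts $A$. Now $G_0\cap J=\langle A\rangle$ is the stabiliser of $0$ in $G_0$, and it is still not normal in $W$. There are two cases.

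\underline{Case $W=G_0J$}: Write $\rho=gj$ with $g\in G_0$ and $j\in J$. Then $\tau=g^{-1}B=j\sigma$ lies in $G$ and reflects the line from $0$ to $\infty$ in $m$. Lemma \ref{edge} gives
\[
G=G_0*_{\langle A\rangle}\langle A,\tau\rangle\cong G_0*_{C_n}D_n.
\]
Moreover $G_0=\langle A,gAg^{-1}\rangle$, and $\langle A\rangle$ is not normal in $G_0$. If $n=2$, then $G_0$ is generated by two conjugate involutions, so it is $D_k$ with $k\ge3$ odd. If $n\ge3$, then Corollary \ref{pairs} applies to $G_0$, and $(S_4,3)$ is excluded. An affine $G_0$ is generated by $A$ and one translation, so it is $\F_p(\zeta)\rtimes\langle\zeta\rangle$. This gives $(f)$ or $(h)$.

\underline{Case $W\ne G_0J$}: Here $J=\langle A\rangle$, and its normal closure $G_0$ has index two in $W$. If $n=2$, then $W$ is dihedral and $A\rho$ has even order $2k\ge4$. If $n\ge3$, then $(W,n)=(S_4,3)$ by Corollary \ref{pairs}. The odd permutation $A\rho$ then has order $2k=4$, since $\rho$ does not invert $A$. In both cases $W=\langle A,\rho\mid A^n,\rho^2,(A\rho)^{2k}\rangle$. Substituting $\rho=B\sigma$ and $(A\rho)^2=[A,B]$ in \eqref{amalgam}, we obtain
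\begin{equation}\label{hnn}
\wG=\langle A,B,\sigma\mid A^n,\ [A,B]^k,\ \sigma^2,\ (A\sigma)^2,\ (B\sigma)^2\rangle
=\langle A,B\mid A^n,[A,B]^k\rangle\rtimes\langle\sigma\rangle.
\end{equation}
The second equality holds because inverting $A$ and $B$ sends $[A,B]$ to a conjugate of itself. This gives $(g)$.
\end{proof}

The remaining lemma is needed only in characteristic $p$. Its amalgams lie inside Nagao's decomposition of $\pgl(\F_q[b])$; compare \cite[II.1.6]{S}. To name the factors we use Dickson's generation theorem \cite[Theorem 2.8.4]{Go}: if $p$ is odd, $\lambda\ne0$ and $\F_r=\F_p(\lambda)$, then $x\mapsto x+1$ and $x\mapsto x/(\lambda x+1)$ generate $\psl(r)$, unless $r=9$ and they generate $A_5$.

\begin{lem}\label{unipotent}
Suppose that $A$ is unipotent and $G_0$ is finite. Then $G$ is discrete, and it is as in case $(f)$ or $(i)$ of Theorem $\ref{thm1}$.
\end{lem}

\begin{proof}
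Here $\chk=p$. Choose the coordinate so that $A(x)=x+1$ and $B(\infty)=0$. Then, for some $b,c\in K$,
\[
\sigma(x)=b-x,\qquad\rho(x)=c/x,\qquad B(x)=c/(b-x),\qquad BAB^{-1}(x)=x/(1-x/c).
\]
The element $A\rho$ has finite order and $\tr^2/\det=-1/c$, so $c\in\F_q^\times$. The element $B$ is hyperbolic and has $\tr^2/\det=b^2/c$, so $|b|>1$. Hence $G$ lies in the discrete group $\pgl(\F_q[b])$.

Let $\F_r=\F_p(c)$. If $p=2$, then $W\cong D_k$ with $k\ge3$ odd, so $W=G_0$. If $r=9$ and $c^2=-1$, then $A\rho$ has order $5$, so $W=G_0\cong A_5$. In all other cases $G_0=\psl(r)$ by Dickson's theorem. (For the other $c$ with $r=9$, one of the traces $2\pm1/c$ of $ABA^{\mp1}B^{-1}$ is a square root of $-1$, so $G_0$ has an element of order $4$.)

Now let $z$ be the midpoint of the edge leading from the disc $\oo$ towards $\infty$. We will write $G=\langle H,U\rangle$, where $H\le\pgl(\F_q)$ and $U$ consists of maps $x\mapsto\alpha x+\beta+\gamma b$ with $\alpha,\beta,\gamma\in\F_q$. Such groups fix the discs $\oo$ and $b\oo$ respectively. Moreover $H_z=H_\infty$, and $U_z$ consists of the maps with $\gamma=0$. In each case below $U_z=H_\infty$, so $G=H*_{H_\infty}U$ by Lemma \ref{edge}.

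If $p=2$ or $G_0\cong A_5$, then $\rho\in G$ and so $\sigma\in G$. Take $H=W$ and $U=\langle H_\infty,\sigma\rangle$. This gives $D_k*_{C_2}D_2$ or $A_5*_{C_3\rtimes C_2}\big((C_3\times C_3)\rtimes C_2\big)$ respectively.

Otherwise $G_0$ contains $x\mapsto-1/x$, so $G=\langle G_0,\tau\rangle$ with $\tau(x)=(x-b)/c$. If $r=3$, take $H=G_0\cong A_4$ and $U=\langle A,\tau\rangle$. Then $H_\infty=\langle A\rangle$, and $U$ is $C_3\times C_3$ or $D_3$ according as $c=1$ or $c=-1$.

If $r>3$, then $G_0$ contains $x\mapsto\alpha x$ for every square $\alpha\in\F_r^\times$, and the commutator of this map with $\tau$ is translation by $(1-\alpha)b/c$. The squares span $\F_r$, so $G$ contains all translations by $\F_rb$, and hence contains $x\mapsto cx$. Let $C\le\F_r^\times$ be generated by $c$ and the squares. Take $H=\langle G_0,\,x\mapsto cx\rangle$ and $U=(\F_r+\F_rb)\rtimes C$. Then $H_\infty=\F_r\rtimes C$, and $H$ is $\psl(r)$ or $\pgl(r)$ according as $c$ is or is not a square in $\F_r$. Finally, $\psl(9)$ does not arise, since the squares generating $\F_9$ satisfy $c^2=-1$.
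\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proofs}

Suppose first that $(A,B)$ is one of the pairs in Theorem \ref{thm2}. Case $(a)$ is trivial, and Lemma \ref{free} deals with $(b)$--$(d)$. In case $(e)$, the element $A$ fixes $\ax(B)$ pointwise, so $G=\langle A\rangle\times\langle B\rangle$ and each point of $\ax(B)$ has stabiliser $\langle A\rangle$. Lemmas \ref{semisimple} and \ref{unipotent} deal with $(f)$. In every case $G$ is discrete and is listed in Theorem \ref{thm1}.

Now let $G$ be discrete and satisfy (H), so that its elliptic elements have finite order. Choose a generating pair with $l(A)+l(B)$ minimal and $l(A)\le l(B)$. We show that it is listed in Theorem \ref{thm2}. We may assume that $A,B\ne1$, since otherwise $(a)$ or $(e)$ holds.

\underline{Case $l(A)>0$}: Suppose that the axes share a path of length $l(A)$. After inverting $A$ if necessary, this path is $[v,Av]$ with $Av\in[v,Bv]$. Then $l(A^{-1}B)\le d(Av,Bv)=l(B)-l(A)$, contradicting minimality. So $(b)$ holds.

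\underline{Case $l(B)=0$}: If $(c)$ fails, then $F(A)$ meets $F(B)$. Let $u$ be a power of $A$ of order $p$ if $A$ has composite order divisible by $p$, and let $u=A$ otherwise. Define $u'$ from $B$ in the same way. By Lemma \ref{fix}, the group $\langle u,u'\rangle$ fixes a point and so is finite. If $u=A$ and $u'=B$, then $(a)$ holds.

Otherwise, say $u\ne A$. Then $\chk=0$, and $p>5$ by (H) and Lemma \ref{wild}(2). By Lemma \ref{wild}(1), either $u'=B$ normalises $\langle u\rangle$ or $\langle u'\rangle=\langle u\rangle$. In both cases $B$ preserves the pair of fixed points of $A$ in $\PP(\overline K)$. So $BAB^{-1}=A^{\pm1}$, the group $G$ is finite, and $(a)$ holds.

\underline{Case $l(A)=0<l(B)$}: By minimality, $l(A^jB)\ge l(B)$ for all $j$. So if $(d)$ fails, then $P=F(A)\cap\ax(B)$ has length at least $l(B)$.

If $P$ contains a ray, then $A$ fixes an end of $\ax(B)$. After inverting $B$ if necessary, we may write $B(x)=\lambda x$ and $A(x)=\alpha x+\beta$ with $|\lambda|<1=|\alpha|$. The maps $B^jAB^{-j}\colon x\mapsto\alpha x+\lambda^j\beta$ with $j\ge0$ all fix a common disc. Discreteness forces $\beta=0$, so $(e)$ holds.

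Suppose then that $P$ is finite. If $\chk=0$ and $p$ divides the order of $A$, then $F(A)=\fix(u)$ with $u$ of order $p$. As $u$ fixes a path of length two, $p>5$ by (H) and Lemma \ref{wild}(2). The elements $u$ and $BuB^{-1}$ have a common fixed point, so they generate the same group by Lemma \ref{wild}(1). Then $B$ preserves the finite path $P$, which is impossible. Hence $A$ is unipotent or has order prime to $p$, and $F(A)=\fix(A)$. We are now in the setting of Section \ref{sec:f}, so $G_0$ is finite and $(f)$ holds by Lemma \ref{necessary}.

This proves Theorem \ref{thm2} and the first part of Theorem \ref{thm1}. \qed

\begin{remark}\label{compare}
Suppose that $G$ has no element of order $p$, so that $F=\fix$. In case $(f)$ the path $P$ has length exactly $l(B)$, since otherwise $G_0$ would fix an edge and be cyclic. After the replacement made in Lemma \ref{semisimple}, the subgroup of $G_0$ fixing $P$ is $\langle A\rangle$. So \cite[Theorem 3]{CS} holds as stated for these groups.

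In general, $F$ cannot be replaced by $\fix$ as it is there. Let $p>5$, let $K/\Q_p$ contain the $4p$-th roots of unity, and let $A$ and $B$ have order $2p$ with fixed lines at distance one. Each of $A^2$ and $B^2$ fixes all vertices within distance one of its line. So $\langle A^2,B^2\rangle$ fixes a vertex, and it is infinite by Lemma \ref{wild}(1). Thus $\langle A,B\rangle$ is not discrete, although $\fix(A)\cap\fix(B)=\varnothing$.
\end{remark}

\section{Examples for Theorem \ref{thm1}}\label{sec:ex}

It is enough to realise each group as a discrete two-generator subgroup of some $\pgl(L)$, because the determinants of the generators become squares in a finite extension of $L$. A finite subgroup of $\pgl(\overline L)$ is defined over a finite extension, so $(a)$ follows from Proposition \ref{dickson}.

\underline{Cases $(b)$--$(e)$}: Choose $L$ with $p\nmid nk$ and with enough roots of unity. By Lemmas \ref{free} and \ref{fix}, elements of orders $n$ and $k$ with disjoint fixed lines generate a discrete group $C_n*C_k$. The group $C_n*C_3$ contains $C_n*C_n*C_n$, and hence contains $C_n*\Z$ and $\Z*\Z$. For $(e)$, take $x\mapsto\zeta x$ and $x\mapsto\lambda x$ with $\zeta$ a root of unity and $|\lambda|<1$.

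\underline{Cases $(f)$--$(h)$}: Let $H\le\pgl(L)$ be finite, and suppose that its stabiliser of $0$ is generated by $A\colon x\mapsto\zeta x$, of order $n>1$ prime to $p$. For $(f)$ and $(g)$ we may take $p\nmid|H|$. The group $H$ fixes a point of the line $\fix(A)$, and $H_z=\langle A\rangle$ for every $z$ on this line far enough towards $0$. If $|t|$ is small, then $\sigma\colon x\mapsto t/x$ reflects the line in a point beyond $z$. By Lemma \ref{edge}, the group $\langle H,\sigma\rangle\cong H*_{C_n}D_n$ is discrete.

For $(g)$, take $H=\langle A,\rho\mid A^n,\rho^2,(A\rho)^{2k}\rangle$ to be $D_{2k}$ or $S_4$. Then $\langle A,\rho\sigma\rangle$ is the required group, by the computation \eqref{hnn}.

For $(f)$ and $(h)$, it suffices to find $g\in H$ with $H=\langle A,gAg^{-1}\rangle$, since $\langle H,\sigma\rangle$ is then generated by $A$ and $g\sigma$. Such a $g$ clearly exists in $(f)$, and $g(x)=x+1$ works when $H$ is affine. If $\langle A\rangle$ is a non-split torus, take $g$ outside its normaliser and put $H'=\langle A,gAg^{-1}\rangle$. Then $H'$ neither normalises $\langle A\rangle$ nor fixes a point of $\PP(\overline L)$. If $n>5$, then comparing orders of tori in Corollary \ref{pairs} gives $H'=H$. If $n\le5$, then $H$ is either $A_5$, which is covered by $(f)$, or $\psl(7)$ or $\psl(9)$. In the last two cases a proper $H'$ is $S_4$ or $A_5$ respectively. The torus lies in just two such subgroups, and these contain at most $5$ of the $21$ tori, or $11$ of the $36$. So $g$ can be chosen with $H'=H$.

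\underline{Case $(i)$}: Take $L=\F_r((t))$ and $b=1/t$, and let $G$ be generated by $x\mapsto x+1$ and $x\mapsto c/(b-x)$. The computation in Lemma \ref{unipotent} uses only that $c\in\F_q^\times$ and $|b|>1$. Let $\omega$ generate $\F_r^\times$. Then $c=\omega$ gives $H=\pgl(r)$ for $r>3$, while $c=\omega^2$ gives $H=\psl(r)$ for $r\ne9$ and $H=A_5$ for $r=9$. This completes the proof of Theorem \ref{thm1}.

\underline{The example in Remark \ref{counter}}: Here $A(x)=-x$ and $B=\rho\sigma$, where $\rho(x)=(x+1)/(x-1)$ and $\sigma(x)=50/x$. The element $A\rho$ has order $4$. The groups $W=\langle A,\rho\rangle\cong D_4$ and $U=\langle A,\sigma\rangle\cong D_2$ fix the adjacent discs $\Z_5$ and $5\Z_5$ respectively. The $W$-orbit of $0$ in $\PP(\F_5)$ is $\{0,\infty,1,-1\}$, so the edge between these discs has stabiliser $\langle A\rangle$ in $W$, as it does in $U$. By Lemma \ref{edge} and \eqref{hnn}, the group $\langle A,B\rangle$ is discrete and isomorphic to $\langle a,b\mid a^2,[a,b]^2\rangle$. It contains the Klein four-group generated by $A$ and $BAB^{-1}\colon x\mapsto1/x$.

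\end{document}
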